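\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fext}{F_0^{\frac1r,\mathrm{ext}}}
\numberwithin{equation}{section}

\begin{document}

\title[The wave function formula in extended $r$-spin theory]
{A short proof of the wave function formula in closed extended $r$-spin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

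\begin{abstract}
Buryak, Clader and Tessler expressed the genus-zero $r$-spin intersection
numbers with one twist equal to $-1$ through a solution of the linear problem
of the $r$-th Gelfand--Dickey hierarchy. We give a short proof of their theorem,
for all $r$ and with all descendents. The Lax symbol and its fractional powers
are read off from the topological recursion relation by one change of variable.
The argument uses neither Witten's $r$-spin conjecture nor Chiodo's formula,
and it needs no reconstruction of the primary correlators.
\end{abstract}

\maketitle

\section{Introduction}

Intersection theory on the moduli space of curves was linked to the KdV
hierarchy by Witten and Kontsevich \cite{Wit91,Kon92}. For curves carrying an
$r$-th root
\[
S^{\otimes r}\cong\omega_C\Big(-\sum\alpha_i[z_i]\Big),\qquad 0\le\alpha_i\le r-1,
\]
the role of KdV is played by the $r$-th Gelfand--Dickey hierarchy, as
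conjectured by Witten \cite{Wit93} and established by Faber, Shadrin and
Zvonkine \cite{FSZ}. Jarvis, Kimura and Vaintrob \cite{JKV2} noticed that in
genus zero one of the twists $\alpha_i$ may also be $-1$. The resulting
\emph{closed extended} intersection numbers form a generating series $\Fext$,
which enters the open $r$-spin theory in genus zero and one \cite{BCT2,TZ}.

The main theorem of Buryak, Clader and Tessler \cite[Theorem~4.6]{BCT},
restated below as Theorem~\ref{thm:main}, identifies $\Fext$, up to rescaling,
with the leading term $\phi_0$ of the logarithm of a particular solution of the
linear problem of the hierarchy. Their proof shows that $\phi_0$ has the same
homogeneity, topological recursion relation (TRR) and initial values as
$\Fext$, and then reconstructs all correlators from these data. The TRR for
$\phi_0$ involves the closed $r$-spin potential, so its proof needs Witten's
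conjecture in genus zero, along with identities from the Hamiltonian theory of
the hierarchy \cite{Dic}. One of the initial values comes from Chiodo's
Grothendieck--Riemann--Roch formula \cite{Chi2}.

We argue in the opposite direction and solve the geometric TRR. After a
rescaling, the first derivatives of $\Fext$ restrict on the space of primary
variables to polynomials $B_1,B_2,\ldots$ in the Ramond variable $z$. Written in
the coordinate $\lambda=B_r^{1/r}$, the TRR gives
\[
B_k=\lambda^k+O(\lambda^{-1})
\]
by comparison of orders at $\lambda=\infty$ (Proposition~\ref{prop:key}). The
closed $r$-spin correlators only affect the error term, so we never need to
know them. The theorem then follows from the equality of mixed partial
derivatives and from uniqueness in formal Cauchy problems. The only Chern class
to be computed is that of a line bundle over $\M_{0,4}$, which we do by writing
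down its sections.

Two parts of the proof in \cite{BCT} are retained, and are proved again here:
the geometric TRR with its base cases, and the passage to the dispersionless
limit. That $B_r$ is the Lax symbol appears in \cite[Proposition~4.10]{BCT} as
a consequence of the theorem. The work closest to our approach is that of Buryak
\cite[Section~4]{Bur}, who starts from this polynomial and recovers the Saito
metric and product from WDVV-type equations. The converse of our key step, that
polynomial parts of fractional powers of a superpotential obey the TRR, is
familiar from Landau--Ginzburg models \cite{Los,AK}, and differentiation at
fixed $\lambda$ is a standard device for dispersionless hierarchies
\cite{Kri,TT}. Our passage from the primary variables to all variables is the
method of constitutive relations of Dijkgraaf and Witten \cite{DW}. For
hierarchies built from known solutions of the open WDVV equations, see
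\cite{Bas,Ma}.

\subsection{Plan of the paper}

Section~\ref{sec:background} lists the standard facts about spin curves that we
use. Section~\ref{sec:geo} establishes the TRR and the base cases. In
Section~\ref{sec:alg} we define $\phi_0$, state the theorem and prove it.

\section{Background on $r$-spin curves}\label{sec:background}

Fix $r\ge2$. Let $n\ge2$, and let $\alpha_0,\ldots,\alpha_n\in\{-1,0,\ldots,r-1\}$
be twists of which at most one is $-1$. We denote by $\M^{1/r}_{0,\alpha}$ the
stack of genus-zero stable curves $(C;z_0,\ldots,z_n)$, with balanced
$\mathbb{Z}_r$-orbifold structure at the nodes, together with a line bundle $S$
and an isomorphism $S^{\otimes r}\cong\omega_C(-\sum\alpha_i[z_i])$. Here
$\omega_C$ is pulled back from the coarse curve. (The orbifold structure placed
at the markings in \cite{BCT} acts trivially on $S$, and we omit it.) The
following facts belong to the construction of this stack; see \cite{Chi1,JKV}.
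\begin{enumerate}
\item It is nonempty exactly when
\begin{equation}\label{eq:rank}
e:=\frac{2+\sum\alpha_i}{r}-1
\end{equation}
is an integer. It is then smooth and proper, and the forgetful map $\rho$ to
$\M_{0,n+1}$ is its coarse moduli map, of degree $1/r$.
\item The restrictions of $S$ to the two sides of a node become $r$-spin
structures when the orbifold structure at the node is forgotten by taking
invariant sections. If the isotropy group acts trivially on the fiber of $S$,
the node is called \emph{Ramond}, and both new twists are $-1$. Otherwise it is
called \emph{Neveu--Schwarz}, and the new twists are nonnegative with sum $r-2$.
\end{enumerate}
By (a), we can identify the rational cohomology of $\M^{1/r}_{0,\alpha}$, and of
its boundary divisors, with that of their images in $\M_{0,n+1}$. Then
$r\int_{\M^{1/r}_{0,\alpha}}=\int_{\M_{0,n+1}}$.

The $r$-th power of a section of $S$ is a section of the dualizing sheaf of a
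genus-zero curve with at most one simple pole, so $H^0(C,S)=0$. Hence, if $\cS$
is the universal line bundle and $\pi$ the universal curve, then
\[
\cW:=(R^1\pi_*\cS)^\vee=\pi_*(\omega_\pi\otimes\cS^\vee)
\]
is a vector bundle of rank $e$. \emph{Witten's class} is $c_W:=c_e(\cW)$.

We recall \emph{Ramond vanishing}: if no twist is $-1$ and some $\alpha_i=r-1$,
then $c_W=0$. Indeed, $S(z_i)$ then has a single twist $-1$ and thus no
sections. So the fibers $S(z_i)|_{z_i}$ form a line subbundle of $R^1\pi_*\cS$,
and its $r$-th power $\omega_C(z_i)|_{z_i}$ is trivialized by the residue.

\section{The extended potential: geometry}\label{sec:geo}

\subsection{Definition of the potentials}

The closed extended potential is
\[
\Fext:=\sum_{n\ge2}\frac1{n!}
\sum_{\substack{0\le\alpha_1,\ldots,\alpha_n\le r-1\\ d_1,\ldots,d_n\ge0}}
\bigg(r\int_{\M^{1/r}_{0,(-1,\alpha_1,\ldots,\alpha_n)}}
c_W\prod_{i=1}^n\psi_i^{d_i}\bigg)\prod_{i=1}^n t^{\alpha_i}_{d_i},
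\]
where the classes $\psi_i$ are pulled back from $\M_{0,n+1}$. We will work with
a rescaled version of it. Put
\[
\Omega(\alpha_0,\ldots,\alpha_n):=(-r)^e\,c_W\in H^{2e}(\M_{0,n+1},\mathbb{Q}),
\]
and $\Omega:=0$ if $e$ is not an integer. We encode a pair $(\alpha,d)$, with
$0\le\alpha\le r-1$ and $d\ge0$, by the positive integer $k=\alpha+1+rd$, and we
set $k!_r:=\prod_{i=0}^d(\alpha+1+ri)$. Let $T_1,T_2,\ldots$ be formal variables
and $\p_k:=\p/\p T_k$. For $1\le b\le r$, define
\[
G^b:=\sum_{n\ge2}\frac1{n!}\sum_{k_1,\ldots,k_n\ge1}
\bigg(\int_{\M_{0,n+1}}\Omega(r-1-b,\alpha_1,\ldots,\alpha_n)
\prod_{i=1}^n\psi_i^{d_i}\bigg)\prod_{i=1}^n k_i!_r\,T_{k_i},
\qquad F:=G^r.
\]
By Ramond vanishing, $G^b$ does not depend on $T_r$ if $b<r$. An integral in
$G^b$ vanishes unless $e+\sum d_i=n-2$, that is, unless
$\sum(r+1-k_i)=2r+1-b$. So these series are homogeneous:
\begin{equation}\label{eq:degree}
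\deg T_k:=r+1-k,\qquad \deg G^b=2r+1-b,\qquad \deg\p_kF=k.
\end{equation}

In every nonzero term of $F$ we have $\sum k_i=(r+1)(n-1)$, and therefore
\[
\sum_{i=1}^n\Big(\frac{3k_i}{2(r+1)}-\frac12-d_i\Big)
=n-\frac32-\sum d_i=e+\frac12.
\]
It follows that
\begin{equation}\label{eq:rescale}
\Fext=\sqrt{-r}\,F\qquad\text{under the substitution}\qquad
t^\alpha_d=(-r)^{\frac{3k}{2(r+1)}-\frac12-d}\,k!_r\,T_k\quad(k\ge1).
\end{equation}
Throughout, fractional powers of $-r$ are powers of one fixed
$(2r+2)$-th root of $-r$.

\subsection{Splitting and the TRR}

Let $I\sqcup J=\{1,\ldots,n\}$ with $|I|\ge2$ and $J\neq\emptyset$. Denote by
$\Delta_I\cong\M_{0,|I|+1}\times\M_{0,|J|+2}$ the divisor in $\M_{0,n+1}$ along
which a node separates the points indexed by $I$ from the others.

\begin{lemma}\label{lem:split}
For $0\le\alpha_1,\ldots,\alpha_n\le r-1$, we have
\[
\Omega(-1,\alpha_1,\ldots,\alpha_n)\big|_{\Delta_I}
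=\sum_{b=1}^r\Omega(r-1-b,\alpha_I)\boxtimes\Omega(-1,b-1,\alpha_J).
\]
\end{lemma}

\begin{proof}
In each summand the numbers \eqref{eq:rank} of the two factors add up to $e$.
We may thus assume that $e$ is an integer, and then they are integers for
exactly one $b$. Over $\Delta_I$, write $C=C'\cup_qC''$ with $z_0\in C'$, and
consider the sequence
\[
0\to S'\to S\to S|_{C''}\to0,
\]
where $S'$ is the sheaf of sections of $S|_{C'}$ vanishing at $q$. The twist of
$S|_{C''}$ at $q$ is $r-1-b$, and that of $S'$ is $b-1$. Indeed, at a
Neveu--Schwarz node every section vanishes already, while at a Ramond node
($b=r$) the vanishing condition raises the twist from $-1$ to $r-1$. Each of the
three sheaves has at most one twist $-1$, so none has global sections. Applying
$R^1\pi_*$ therefore gives a short exact sequence of vector bundles. It remains
to dualize and take top Chern classes.
\end{proof}

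Lemma~\ref{lem:split} is a form of \cite[Lemma~3.2]{BCT}. The formulation with
a distinguished point $z_0$ follows \cite{BR}, and exact sequences of Witten
bundles at Ramond nodes appear in \cite{BCT1}.

\begin{lemma}[TRR]\label{lem:trr}
For all $j,k\ge1$, we have
\begin{equation}\label{eq:trr}
\frac1{k+r}\,\p_{k+r}\p_jF=\sum_{b=1}^r\frac1b\,\p_kG^b\cdot\p_b\p_jF.
\end{equation}
\end{lemma}

\begin{proof}
A Taylor coefficient of the left-hand side is an integral over $\M_{0,n+1}$ in
which $z_1$ carries the index $k+r$ and $z_2$ the index $j$. Replace one factor
$\psi_1$ using the standard relation $\psi_1=\sum_{1\in I,\,2\notin I}\Delta_I$,
and apply Lemma~\ref{lem:split}. The result is the same Taylor coefficient of
the right-hand side, because $(k+r)!_r=(k+r)\,k!_r$ and $b!_r=b$.
\end{proof}

\subsection{Base cases}

By \eqref{eq:degree}, there are constants $c_k$ such that $\p_kF=c_k(rT_r)^k$
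on the $T_r$-axis.

\begin{lemma}\label{lem:base}
We have $c_1=\cdots=c_r=1$.
\end{lemma}

\begin{proof}
If three twists have sum $r-2$, then $e=0$ and $\Omega=1$. The twists
$(-1,0,r-1)$ give $c_1=1$.

Next, $c_2=\int_{\M_{0,4}}\Omega(-1,1,r-1,r-1)$, and here $\cW$ is a line
bundle. So $c_2=1$ will follow from an isomorphism
$\cW^{\otimes r}\cong\rho^*\cO(-1)$ over $\M_{0,4}=\PP^1$. Forgetting $z_0$ maps
$C$ onto a projective line with a coordinate $w$ in which
$(z_1,z_2,z_3)=(1,0,\infty)$, and $\xi=w(z_0)$ is a coordinate on $\M_{0,4}$.
If $s\in H^0(C,\omega_C\otimes S^\vee)$, then $s^r$ is a section of
$\omega_C(z_2+z_3)^{\otimes(r-1)}(z_1-z_0)$. Hence, over $w\ne0,1,\infty$,
\[
s^r=\frac{a_0w-a_1}{w-1}\Big(\frac{\dd w}{w}\Big)^{r-1},
\qquad\text{where $(a_0,a_1)$ lies on the line $[1:\xi]$.}
\]
This is clear for smooth $C$ and follows by continuity for nodal $C$. We obtain
a morphism $\cW^{\otimes r}\to\rho^*\cO(-1)$, $s^{\otimes r}\mapsto(a_0,a_1)$,
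which is nonzero at smooth curves. If $C=C'\cup C''$ is nodal with $z_0\in C'$,
then the sheaf $S'$ from Lemma~\ref{lem:split} has twists $(-1,r-2,1)$ or
$(-1,0,r-1)$. By Serre duality, $s|_{C'}\in H^1(C',S')^\vee=0$. So a nonzero $s$
is nonzero on $C''$, which is the $w$-line, and the morphism vanishes nowhere.

Finally, let $2\le k\le r-1$. As in \cite{BCT}, we compare two instances of the
TRR. Apply $\p_2$ to \eqref{eq:trr} with $j=r$, apply $\p_r$ to \eqref{eq:trr}
with $j=2$, and subtract:
\begin{equation}\label{eq:wdvv}
\sum_{b=1}^r\frac1b\,\p_2\p_kG^b\cdot\p_r\p_bF=\frac1r\,\p_r\p_kF\cdot\p_r\p_2F.
\end{equation}
Restrict to the $T_r$-axis. There $\p_2\p_kG^b$, which has degree $k+1-b$,
vanishes for $b>k+1$. It also vanishes for $b\le k$, being independent of
$T_r$. For $b=k+1$ it equals $2k$, from the three twists $(r-2-k,1,k-1)$. After
division by $2kr(rT_r)^k$, equation \eqref{eq:wdvv} becomes $c_{k+1}=c_kc_2$.
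\end{proof}

\section{The extended potential: algebra}\label{sec:alg}

We first record an elementary uniqueness statement and use it to describe
$\phi_0$. The theorem is then stated and proved in Section~\ref{subsec:main}.

\subsection{Formal Cauchy problems}

In the next lemma the set of variables $T_k$ may be finite or infinite.

\begin{lemma}\label{lem:cauchy}
Let $m\ge1$, and let $A\subset A'$ be commutative $\CC$-algebras. Consider a
system
\[
\p_ky=H_k(y),\qquad k>m,
\]
for a finite tuple $y$ of series in $A'[[T_*]]$, where each $H_k$ is polynomial
over $A[[T_*]]$ in $y$ and its iterated derivatives with respect to
$T_1,\ldots,T_m$. A solution is determined by its restriction to $T_{>m}=0$, and
it has coefficients in $A$ if that restriction does.
\end{lemma}

\begin{proof}
Let $y_N$ be the part of $y$ of order $N$ in the variables $T_{>m}$. Then $Ny_N$
is the part of order $N$ in $\sum_{k>m}T_kH_k(y)$, which involves only
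$y_0,\ldots,y_{N-1}$.
\end{proof}

\subsection{The Gelfand--Dickey hierarchy and the special solution}

Put $x=T_1$. For a pseudo-differential operator in $\p_x$, or a Laurent series
in $z^{-1}$, the subscript $+$ denotes the part with nonnegative powers. Let
$L=\p_x^r+\sum_{i=0}^{r-2}f_i\p_x^i$ and $\Phi$, where
$f_i,\Phi\in\CC[\eps,\eps^{-1}][[T_*]]$, be the solutions of
\begin{align}
\p_kL&=\eps^{k-1}\big[(L^{k/r})_+,L\big],&
L|_{T_{\ge2}=0}&=\p_x^r+\eps^{-r}rx,\label{eq:GD}\\
\p_k\Phi&=\eps^{k-1}(L^{k/r})_+\Phi,&
\Phi|_{T_{\ge2}=0}&=1,\label{eq:wave}
\end{align}
for $k\ge1$. The series $\phi_0\in\CC[[T_*]]$ is the coefficient of $\eps^{-1}$
in $\log\Phi$.

\begin{rmk}
In \cite[Section~4.2]{BCT}, the operator $L$ is introduced as the solution
attached to the $r$-spin partition function, and the initial value in
\eqref{eq:GD} is recorded there. By Lemma~\ref{lem:cauchy} this value
characterizes $L$, so our $L$, $\Phi$ and $\phi_0$ are those of \cite{BCT}. The
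partition function plays no part in what follows.
\end{rmk}

The next lemma is the usual dispersionless limit; compare \cite{TT} and
\cite[Lemmas~4.2 and~4.7]{BCT}. Write $\{f,g\}:=\p_zf\,\p_xg-\p_xf\,\p_zg$.

\begin{lemma}\label{lem:limit}
There is a polynomial $L_0=z^r+O(z^{r-2})\in\CC[[T_*]][z]$ such that, for all
$k\ge1$,
\begin{align}
\p_kL_0&=\big\{(L_0^{k/r})_+,L_0\big\},&
L_0|_{T_{\ge2}=0}&=z^r+rx,\label{eq:dGD}\\
\p_k\phi_0&=(L_0^{k/r})_+\big|_{z=\p_x\phi_0},&
\phi_0|_{T_{\ge2}=0}&=0.\label{eq:HJ}
\end{align}
\end{lemma}

\begin{proof}
Put $D=\eps\p_x$, $M=\eps^rL=D^r+\sum u_iD^i$ and $\theta=\eps\log\Phi$.
Equations \eqref{eq:GD} and \eqref{eq:wave} become
\[
\p_kM=\eps^{-1}\big[(M^{k/r})_+,M\big],\qquad
\p_k\theta=e^{-\theta/\eps}(M^{k/r})_+\,e^{\theta/\eps},
\]
with initial values $D^r+rx$ and $0$. If we write $z$ for $D$, operators
multiply by the rule
$f\circ g=\sum_{m\ge0}\frac{\eps^m}{m!}\p_z^mf\,\p_x^mg$. Modulo $\eps$, this is
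the commutative product, and $\eps^{-1}[f,g]$ is $\{f,g\}$. Also,
$e^{-\theta/\eps}D^ie^{\theta/\eps}=(\eps\p_x+\theta_x)^i\cdot1$. So both
right-hand sides are polynomial in $\eps$ and in $u_i$, $\theta$ and their
$x$-derivatives, and at $\eps=0$ they take the form shown in \eqref{eq:dGD} and
\eqref{eq:HJ}. By Lemma~\ref{lem:cauchy} with $m=1$ and $A=\CC[\eps]$, the series
$u_i$ and $\theta$ contain no negative powers of $\eps$. Now set $\eps=0$.
\end{proof}

\subsection{The extended potential and the special solution}\label{subsec:main}

Following \cite{BCT}, regard $\phi_0$ as a function of the variables
$t^\alpha_d$ by using the substitution in \eqref{eq:rescale} for $\alpha\le r-2$,
and
\begin{equation}\label{eq:ramond}
t^{r-1}_{m-1}=(-r)^{\frac{m(r-2)}{2(r+1)}}\,m!\,r^m\,T_{mr},\qquad m\ge1.
\end{equation}

\begin{thm}[Buryak--Clader--Tessler]\label{thm:main}
For every $r\ge2$,
\[
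\Fext\big(t^{\le r-2}_*,t^{r-1}_*\big)
=\sqrt{-r}\;\phi_0\Big(t^{\le r-2}_*,\frac{1}{\sqrt{-r}}\,t^{r-1}_*\Big).
\]
\end{thm}

The proof rests on the solution of the TRR at $T_{>r}=0$. Let
$R:=\CC[T_1,\ldots,T_{r-1}]$, and define
\[
B_k:=\p_kF\big|_{T_r=z/r,\;T_{>r}=0},\qquad P:=B_r.
\]
The variables $T_1,\ldots,T_{r-1}$ have degree at least $2$, so by
\eqref{eq:degree} we have $B_k\in R[z]$ and $B_k=c_kz^k+O(z^{k-2})$. In
particular, Lemma~\ref{lem:base} gives $B_1=z$ and $P=z^r+O(z^{r-2})$.

\begin{prop}\label{prop:key}
For all $k\ge1$, we have $B_k=(P^{k/r})_+$.
\end{prop}

\begin{proof}
Put $\lambda:=P^{1/r}=z+O(z^{-1})$, so that $R((z^{-1}))=R((\lambda^{-1}))$ and
$\frac1r\dd P=\lambda^{r-1}\dd\lambda$. At $T_{>r}=0$, the equations
\eqref{eq:trr} with $j\le r$ are the components of the identity of $1$-forms
\begin{equation}\label{eq:forms}
\frac{\dd B_{k+r}}{k+r}=B_k\,\lambda^{r-1}\dd\lambda+\sum_{b=1}^{r-1}A_b\,\dd B_b,
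\qquad A_b:=\frac1b\,\p_kG^b\big|_{T_{>r}=0}.
\end{equation}
In the last sum, $A_b\in R$ by Ramond vanishing, and $B_b=O(\lambda^{r-1})$. We
read \eqref{eq:forms} in the coordinates $T_1,\ldots,T_{r-1},\lambda$.

The $\dd T_a$-components say that the derivatives of $B_{k+r}$ at fixed
$\lambda$ are $O(\lambda^{r-1})$. So for $m\ge r$ the coefficient of $\lambda^m$
in $B_{k+r}$ is a constant. At $T_1=\cdots=T_{r-1}=0$ we have $\lambda=z$ and
$B_{k+r}=c_{k+r}z^{k+r}$, whence
\[
B_{k+r}=c_{k+r}\lambda^{k+r}+O(\lambda^{r-1}).
\]
The $\dd\lambda$-component of \eqref{eq:forms}, divided by $\lambda^{r-1}$, now
reads
\[
B_k=c_{k+r}\lambda^k+O(\lambda^{-1}).
\]
The leading coefficients give $c_{k+r}=c_k$, so all the $c_k$ equal $1$ by
Lemma~\ref{lem:base}. As $B_k$ is a polynomial in $z$, it equals
$(\lambda^k)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=mr$, the factor in the substitution \eqref{eq:rescale} is $\sqrt{-r}$
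times the factor in \eqref{eq:ramond}. By \eqref{eq:rescale}, the theorem is
therefore the equality $F=\phi_0$ in $\CC[[T_*]]$.

We first prove it at $T_{>r}=0$. Let $f:=F|_{T_{>r}=0}$, so that
$\p_kf=B_k|_{z=rT_r}$ for $k\le r$. In particular $\p_xf=rT_r$. Together with
$f(0)=0$ and Proposition~\ref{prop:key}, this shows that the pair $(P,f)$
satisfies \eqref{eq:HJ} for $k\le r$. For $k<r$, the equality of mixed partial
derivatives of $f$ gives
\[
\p_kP=r\,\p_zB_k,\qquad \p_xB_k=\p_kB_1=0.
\]
The case $k=1$ is $\p_xP=r$. Hence $P|_{T_{\ge2}=0}=z^r+rx$, and
$\p_kP=\{B_k,P\}$ for $k<r$. This equation also holds for $k=r$, where both sides
are zero. So $(P,f)$ and the restriction of $(L_0,\phi_0)$ to $T_{>r}=0$ both
solve \eqref{eq:dGD} and \eqref{eq:HJ} for $k\le r$. They coincide by
Lemma~\ref{lem:cauchy} with $m=1$.

We now pass to all variables. For $p=z^r+a_2z^{r-2}+\cdots+a_r$ with
indeterminate coefficients, we have $(p^{1/r})_+=z$ and
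\[
(p^{b/r})_+-\frac br\,a_b\in\CC[z,a_2,\ldots,a_{b-1}],\qquad 2\le b\le r.
\]
Thus $(p^{1/r})_+,\ldots,(p^{r/r})_+$ generate $\CC[z,a_2,\ldots,a_r]$, and each
$(p^{k/r})_+$ is a polynomial $Q_k$ in them, with complex coefficients. By
\eqref{eq:HJ}, the series $\phi_0$ solves the system
\begin{equation}\label{eq:Q}
\p_ky=Q_k(\p_1y,\ldots,\p_ry),\qquad k>r.
\end{equation}
By Lemma~\ref{lem:cauchy} with $m=r$, it remains to show that $F$ solves
\eqref{eq:Q} too. The TRR says that every $\p_jF$ is a solution of the linear
first-order system
\[
\frac1{l+r}\,\p_{l+r}y=\sum_{b=1}^r\frac1b\,\p_lG^b\cdot\p_by,\qquad l\ge1.
\]
By the Leibniz rule, $\p_kF-Q_k(\p_1F,\ldots,\p_rF)$ is a solution as well. It
vanishes at $T_{>r}=0$ by Proposition~\ref{prop:key}, so it is zero by
Lemma~\ref{lem:cauchy}.
\end{proof}

\end{document}
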